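\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{Symmetric isostatic frameworks by counting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Connelly, Fowler, Guest, Schulze and Whiteley used group characters to
restrict the joints and bars that a symmetry of an isostatic framework
can leave unshifted. This paper obtains all of their restrictions, in 2D
and 3D, by counting orbits. Their list of six plane point groups comes
from the observation that an orbit cannot be larger than the group. A
short proof is also given of the converse for generic plane frameworks.
It rests on one fact: a self-stress, multiplied bar by bar by the angular
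velocities of a suitable motion, is again a self-stress. One argument
gives Laman's theorem, its symmetric versions for $\C_s$, $\C_2$ and
$\C_3$, and the conjectured version for $\C_{2v}$.
\end{abstract}

\section{Introduction}

A pin-jointed framework is \emph{isostatic} when it has no infinitesimal
mechanism and no state of self-stress. Maxwell (1864) found the number of
bars that such a framework must have. Pollaczek-Geiringer (1927) and Laman
(1970) showed that this count, with the corresponding inequalities for
subframeworks, suffices for generic frameworks in the plane. Symmetric
frameworks are not generic, and they obey further conditions.

The main result of Connelly et al.\ (2009) lists these necessary
conditions; it is Theorems~\ref{thm:2D} and~\ref{thm:3D} below. Their
derivation evaluates the character formula of Fowler and Guest (2000) on
each kind of symmetry operation, and solves the resulting trigonometric
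equations in integers. Owen and Power (2010) and Schulze (2010a) gave
further proofs of the formula and of its consequences.

Connelly et al.\ also state, as their Theorem~2, that the conditions
combine with Laman's to give sufficient conditions for the plane groups
$\C_s$, $\C_2$ and $\C_3$. This was proved by Schulze (2010b; 2010c), one
group at a time, using symmetric Henneberg constructions and tree
partitions. The later treatments of these groups by Schulze and Tanigawa
(2015) and La Porta and Schulze (2024), which characterise infinitesimal
rigidity, use inductive constructions of group-labelled graphs. The
analogous statements for $\C_{2v}$ and $\C_{3v}$ form Conjecture~1 of
Connelly et al. Schulze and Tanigawa record both cases as open, and we know
of no later proof.

The present paper proves both the necessary and the sufficient conditions
from elementary linear algebra. For necessity, the character formula and
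the trigonometric equations are replaced by a count of orbits; in the
plane, a rotation of order $n$ that fixes $k$ joints is found at once to
satisfy $n+2k\le3$. The larger saving is in sufficiency
(Theorem~\ref{thm:suff}). Two short lemmas replace all the graph
constructions and special positions, Laman's theorem is not assumed, and
$\C_{2v}$ is covered by the same argument. The conjecture for $\C_{3v}$ is
not settled here.

Two ingredients are known. Lemma~\ref{lem:count} counts rows and columns in
one block of the symmetry-adapted rigidity matrix (Kangwai and Guest, 2000;
Schulze and Whiteley, 2011; Schulze and Tanigawa, 2015). The first step of
Lemma~\ref{lem:product} is a symmetric form of the orthogonality of
stresses and flexes at a generic configuration, for which see the argument
of Dewar in Pachyli et al.\ (2026, Remark~6.2); compare also Connelly
(2005). Both are proved below. We have not seen the conclusion of
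Lemma~\ref{lem:product} used before to prove a Laman-type theorem. For
other short proofs of Laman's theorem itself, see Lov\'asz and Yemini
(1982), Tay (1993) and Bernstein (2020).

As in Connelly et al., the joints of a framework occupy distinct points.
Section~\ref{sec:back} sets up the counts. Section~\ref{sec:nec} derives
the necessary conditions, first in 2D and then in 3D, and
Section~\ref{sec:suff} proves sufficiency in the plane.

\section{Background}\label{sec:back}

\subsection{Maxwell's count}

Consider a framework in $\mathbb R^d$, $d=2$ or $3$, with $j\ge d$ joints
and $b$ bars, and let $p_x$ be the position of joint $x$. A \emph{field}
$u$ assigns a velocity $u_x$ to each joint. The rigidity matrix $R(p)$
sends it to the function on bars
\[
 (R(p)u)_{xy}=(p_x-p_y)\cdot(u_x-u_y).
\]
We allow complex fields and functions, keeping the dot product bilinear;
this changes no rank. A \emph{motion} is a field in the kernel of $R(p)$.
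The \emph{rigid} motions are those of the form $u_x=a+w\times p_x$. In 2D,
$w$ is a scalar and $w\times p_x$ means $wQp_x$, where $Q$ is the
quarter-turn. A \emph{self-stress} is a function $\omega$ on bars with
\[
 \sum_{y:\ xy\text{ a bar}}\omega_{xy}(p_x-p_y)=0
 \qquad\text{at every joint }x,
\]
or equivalently with $\sum_e\omega_ef_e=0$ for every $f$ in the image of
$R(p)$. Thus a framework is isostatic when $R(p)$ is onto and all motions
are rigid.

A rigid motion determines $a$ and $w$, provided in 3D that the joints are
not collinear. This holds for an isostatic framework, since moving just one
of three or more collinear joints sideways is a non-rigid motion. Comparing
dimensions gives Maxwell's rule for isostatic frameworks,
\begin{equation}\label{eq:maxwell}
 b=dj-\tfrac12d(d+1).
\end{equation}

\subsection{Counting by orbits}

Let $\G$ be a finite group of symmetries of the framework. Its elements are
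orthogonal maps that permute the joints and the bars, with $p_{gx}=gp_x$. A
\emph{phase} is a homomorphism $\chi$ from $\G$ to the complex numbers of
modulus one. A field $u$, or a function $f$ on bars, \emph{has phase}
$\chi$ if, for all $g\in\G$,
\[
 u_{gx}=\chi(g)\,gu_x,\qquad\text{respectively}\qquad f_{ge}=\chi(g)f_e .
\]
The map $R(p)$ preserves phases. Let $V_\chi$, $B_\chi$ and $T_\chi$ be the
dimensions of the spaces of fields, functions on bars and rigid motions of
phase $\chi$. Such a field or function is determined by its value at one
member of each orbit, so these numbers are found as follows.
\begin{description}
\item[$V_\chi$:] the orbit of a joint $x$ contributes the dimension of the
 space of vectors $v$ with $\chi(g)gv=v$ for all $g$ fixing $x$.
\item[$B_\chi$:] the orbit of a bar $e$ contributes $1$ if $\chi(g)=1$ for
 all $g$ fixing $e$, and $0$ otherwise. In particular $B_1$ is the number
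 of orbits of bars.
\item[$T_\chi$:] the conditions on a rigid motion are $\chi(g)ga=a$ and
 $\chi(g)\det(g)\,gw=w$, where $gw$ means $w$ in 2D.
\end{description}

\begin{lemma}\label{lem:count}
An isostatic framework has $B_\chi=V_\chi-T_\chi$.
\end{lemma}

\begin{proof}
Let $f$ have phase $\chi$, and solve $R(p)u=f$. Each of the fields
$x\mapsto\chi(g)^{-1}g^{-1}u_{gx}$ is also a solution, and their average
over $\G$ has phase $\chi$. So $R(p)$ maps the fields of phase $\chi$ onto
the functions of phase $\chi$, with a kernel of dimension $T_\chi$.
\end{proof}

\section{Derivation of the necessary conditions}\label{sec:nec}

Write $j_g$ and $b_g$ for the numbers of joints and bars that a symmetry
$g$ leaves unshifted, that is, maps to themselves. By a rotation we always
mean a proper rotation other than the identity.

Suppose that the framework is isostatic, and that $g$ is a rotation, a
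reflection, or the inversion in 3D. Let $n$ be the order of $g$ and $c$ the
dimension of its fixed space, and take $\G$ to be the group generated by
$g$. The joints shifted by $g$ fall into orbits of size $n$, so
Lemma~\ref{lem:count} says that the number of orbits of bars is
\[
 B_1=\frac dn(j-j_g)+cj_g-T_1 .
\]
No orbit has more than $n$ bars, so the \emph{shortfall} $\Delta=nB_1-b$ is
non-negative. It vanishes exactly when every orbit has $n$ bars, and it
equals $b_g$ when $n=2$. By (\ref{eq:maxwell}),
\[
 \Delta=(nc-d)j_g-nT_1+\tfrac12d(d+1).
\]
Table~\ref{tab:short} lists the values.

\begin{table}[ht]
\centering
\begin{tabular}{ll|ccc|c}
 & $g$ & order & $c$ & $T_1$ & $\Delta$\\ \hline
2D & rotation   & $n$ & 0 & 1 & $3-n-2j_g$\\
   & reflection & 2   & 1 & 1 & $1$\\ \hline
3D & rotation   & $n$ & 1 & 2 & $(n-3)(j_g-2)$\\
   & reflection & 2   & 2 & 3 & $j_g$\\
   & inversion  & 2   & 0 & 3 & $-3j_g$
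\end{tabular}
\caption{The shortfall for an isostatic framework.}\label{tab:short}
\end{table}

\subsection{Frameworks in two dimensions}

\begin{theorem}\label{thm:2D}
An isostatic plane framework has $b=2j-3$. Every rotational symmetry has
order $2$ or $3$ and has no joint at its centre. Every half-turn and every
reflection leaves exactly one bar unshifted. The point group is therefore
one of $\C_1$, $\C_2$, $\C_3$, $\C_s$, $\C_{2v}$, $\C_{3v}$.
\end{theorem}

\begin{proof}
For a rotation, $\Delta\ge0$ reads $n+2j_g\le3$, so $j_g=0$ and $n\le3$.
For a half-turn or a reflection, $b_g=\Delta=1$. A finite plane point group
is cyclic or dihedral, and the six listed are those with no rotation of
order greater than $3$.
\end{proof}

The remaining observations of Connelly et al.\ in 2D are immediate. With a
half-turn, $j$ is even and $b$ is odd. With a threefold rotation, joints
and bars come in threes. For $\C_{2v}$, both reflections preserve the
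unique central bar, which thus lies along one mirror and across the other.
All six groups occur: take a scalene, isosceles or equilateral triangle; a
parallelogram or rhombus with one diagonal; and an equilateral triangle
with three rotated copies of a scalene triangle erected on its sides.

\subsection{Frameworks in three dimensions}

\begin{theorem}\label{thm:3D}
An isostatic framework in 3D has $b=3j-6$, and each symmetry $g$ satisfies
the following.
\begin{enumerate}
\item If $g$ is a reflection, then $b_g=j_g$.
\item If $g$ is a half-turn, then $j_g+b_g=2$, and every unshifted bar is
 perpendicular to the axis.
\item If $g$ is a rotation of order $n\ge3$, then $b_g=0$, and $j_g=2$
 unless $n=3$.
\item If $g$ is the inversion, or any other improper operation that is not
 a reflection, then $j_g=b_g=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For operations of order $2$ we have $b_g=\Delta$, and the table gives (i),
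the count in (ii), and (iv) for the inversion. A bar unshifted by a
half-turn is perpendicular to the axis or lies along it, and the latter
would make $j_g+b_g\ge3$.

For (iii), let $\chi(g)$ be a non-real eigenvalue of $g$, which is a
primitive $n$th root of unity. All three eigenvalues of $g$ are simple, so
$V_\chi=V_1$ and $T_\chi=T_1$. Lemma~\ref{lem:count} gives $B_\chi=B_1$.
But $B_\chi$ counts only the orbits of $n$ bars, while $B_1$ counts all
orbits. Hence $b_g=0$ and $(n-3)(j_g-2)=\Delta=0$.

In the rest of (iv), $g$ fixes only the origin and $g^2$ is a rotation. A
bar unshifted by $g$ would lie along the axis of $g^2$, contrary to (ii)
and (iii), so $b_g=0$. Suppose that there is a joint at the origin; it is
then the only component (joint or bar) unshifted by $g$. If $g^2$ does not
have order $3$, it leaves exactly two components unshifted, by (ii) and
(iii). Since $g$ permutes these and fixes one, it fixes both, a
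contradiction. If $g^2$ has order $3$, then $g^3$ is an improper involution
fixing a joint, hence a reflection. Now $g^2$ permutes the components
unshifted by $g^3$ in threes, except for the central joint. So
$b_{g^3}\equiv0$ and $j_{g^3}\equiv1\pmod3$, contrary to (i).
\end{proof}

These are all the restrictions found by Connelly et al.\ in 3D. Their two
trigonometric equations, $(j_g-2)(2\cos\phi+1)=b_g$ for proper and
$j_g(2\cos\phi-1)=b_g$ for improper rotations through $\phi$ in cases (iii)
and (iv), hold because both sides vanish. By (iii), an isostatic framework
with icosahedral symmetry has exactly two joints on each fivefold axis, and
these form a regular icosahedron. The fourfold axes of an octahedral group
likewise carry a regular octahedron.

\section{Sufficient conditions in the plane}\label{sec:suff}

Fix the action of $\G$ on the joints and bars. The \emph{symmetric
placements} $q$, those with $q_{gx}=gq_x$, form a real vector space $P$; we
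allow joints to coincide in $q$. Call the framework \emph{generic} for $\G$
if $R(p)$ has the largest rank attained on $P$. Every framework that is
generic in the sense of Connelly et al.\ or Schulze (2010b) has this
property.

\begin{theorem}\label{thm:suff}
Let $\G$ be $\C_1$, $\C_s$, $\C_2$, $\C_3$ or $\C_{2v}$. A plane framework
that is generic for $\G$ is isostatic if and only if
\begin{enumerate}
\item $b=2j-3$, and $b^*\le2j^*-3$ for every non-empty set of $b^*$ bars
 meeting $j^*$ joints;
\item no rotation in $\G$ fixes a joint, and each half-turn or reflection
 in $\G$ leaves exactly one bar unshifted.
\end{enumerate}
\end{theorem}

For $\C_{2v}$, Connelly et al.\ omit the condition on joints from their
conjecture. It follows from the others: all bars except the central one
come in fours, so $2j-3\equiv1\pmod4$, $j$ is even, and no joint lies at
the centre.

Condition (ii) is necessary by Theorem~\ref{thm:2D}. Condition (i) is
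necessary because $b^*$ independent rows of $R(p)$ involve $2j^*$ columns
and annihilate the three rigid motions.

For sufficiency we need only exclude self-stresses, as $b=2j-3$. Call a
framework with one of these five groups \emph{admissible} if it satisfies
the inequalities $b^*\le2j^*-3$, no rotation in $\G$ fixes a joint, and no
element other than the identity fixes more than one bar. A threefold
rotation fixes no bar, so (i) and (ii) imply admissibility. Admissibility
depends only on the graph and the action, and it passes to subgroups and to
invariant subframeworks.

\subsection{Motions and self-stresses}

\begin{lemma}\label{lem:motion}
If an admissible framework has a non-zero self-stress $\omega$ of phase
$\chi$, then it has a non-rigid motion of the conjugate phase
$\psi=\bar\chi$.
\end{lemma}

\begin{proof}
Put $n=|\G|$. An orbit of joints either has $n$ members and contributes $2$
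to $V_\psi$, or lies on mirrors, has $n/2$ members and contributes $1$. So
$V_\psi=2j/n$. Since $b\le2j-3$, at most $V_\psi-\lceil3/n\rceil$ orbits of
bars have size $n$.

A bar in a smaller orbit is the only bar fixed by some non-identity
element. As $\G$ is abelian, this bar is fixed by all of $\G$. So there is
at most one such bar, it occurs only for even $n$, and it contributes to
$B_\psi$ only if $\psi=1$. The table
\[
\begin{array}{l|ccccc}
 & \C_1&\C_s&\C_2&\C_3&\C_{2v}\\ \hline
 T_1 & 3&1&1&1&0\\
 T_\psi\ (\psi\ne1) & - &2&2&1&1\\
 \lceil3/n\rceil & 3&2&2&1&1
\end{array}
\]
now shows that $B_\psi+T_\psi\le V_\psi$ in every case.

The function $\bar\omega$ has phase $\psi$ and is not in the image of
$R(p)$, because $\sum_e\omega_e\bar\omega_e>0$. Hence the motions of phase
$\psi$ form a space of dimension greater than $V_\psi-B_\psi\ge T_\psi$.
\end{proof}

Under a motion $u$, each bar $xy$ has an angular velocity $t_{xy}$, defined
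by
\begin{equation}\label{eq:spin}
 u_x-u_y=t_{xy}\,Q(p_x-p_y).
\end{equation}
If the framework is connected and $t$ is constant, then $u_x-tQp_x$ is
constant and $u$ is rigid. If $u$ has phase $\psi$, then $t$ has phase
$\psi\det$, because $gQ=\det(g)\,Qg$.

\begin{lemma}\label{lem:product}
In a framework that is generic for $\G$, let $\omega$ be a self-stress of
phase $\chi$, and let $u$ be a motion of phase $\bar\chi$ with angular
velocities $t$. Then the product $\omega t=(\omega_et_e)$ is a self-stress
of phase $\det$.
\end{lemma}

\begin{proof}
Let $q\in P$. We claim that $R(q)u$ lies in the image of $R(p)$. Choose
fields $v_1,\dots,v_r$ that $R(p)$ maps to a basis of this image. If the
claim failed, the $r+1$ vectors
\[
 R(p+\varepsilon q)v_1,\ \dots,\ R(p+\varepsilon q)v_r,\qquad
 R(p+\varepsilon q)(u/\varepsilon)=R(q)u
\]
would be independent for small real $\varepsilon\ne0$, contrary to the
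maximality of the rank $r$. Therefore $\omega$ annihilates $R(q)u$, which
says that
\[
 \sum_xq_x\cdot F_x=0,\qquad\text{where}\quad
 F_x=\sum_{y:\ xy\text{ a bar}}\omega_{xy}(u_x-u_y).
\]
The phases of $\omega$ and $u$ cancel, so $F_{gx}=gF_x$, and the real and
imaginary parts of $F$ belong to $P$. Taking each of them for $q$ gives
$F=0$. By (\ref{eq:spin}), $F_x=Q\sum_y\omega_{xy}t_{xy}(p_x-p_y)$, so
$\omega t$ is a self-stress. Its phase is $\chi\bar\chi\det=\det$.
\end{proof}

\subsection{Proof of sufficiency}

We show that every admissible framework has a stress-free placement in $P$.
A generic placement, having maximal rank, is then stress-free too, and
Theorem~\ref{thm:suff} follows.

Take a counterexample with the fewest bars, over all five groups, and
discard any joints that meet no bar. It is connected. Otherwise, choose one
connected component from each orbit of components. Each is admissible for
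the subgroup preserving it, which is again one of the five groups, and so
has a stress-free placement symmetric under that subgroup. The images of
these under $\G$ would form a stress-free placement of the whole.

Choose $p\in P$ so that the joints are distinct, $R(p)$ has maximal rank,
and every proper $\G$-invariant subset of the bars is stress-free. This is
possible because each of these finitely many requirements holds outside a
proper algebraic subset of $P$; for the last we use minimality. The support
of a self-stress that has a phase is invariant, so
\begin{quote}
$(*)$\quad a self-stress that has a phase and vanishes on one bar is zero.
\end{quote}

The abelian group $\G$ acts on the non-zero complex space of self-stresses,
and so has a common eigenvector there. This is a non-zero self-stress
$\omega$ of some phase $\chi$. Choose it with $\chi=\det$ if possible. By
$(*)$, $\omega$ vanishes on no bar.

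Lemma~\ref{lem:motion} supplies a non-rigid motion of phase $\bar\chi$, and
its angular velocities $t$ are not all equal. By Lemma~\ref{lem:product},
$\omega t$ is a self-stress of phase $\det$. It is non-zero, so our choice
of $\omega$ has $\chi=\det$. Now take any bar $e$. The self-stress
$\omega t-t_e\omega$ has phase $\det$ and vanishes on $e$, so it is zero by
$(*)$. Thus $t$ is constant, a contradiction.\qed

\medskip
For $\C_1$ the phases disappear, and what remains is a proof of Laman's
theorem. For $\C_{3v}$ the argument does not apply: that group is not
abelian, and a stressed framework need not have a self-stress with a phase.

\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{6pt}

Bernstein, D.I., 2020. Generic symmetry-forced infinitesimal rigidity:
translations and rotations. \texttt{arXiv:2003.10529}.

Connelly, R., 2005. Generic global rigidity. Discrete \& Computational
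Geometry 33, 549--563.

Connelly, R., Fowler, P.W., Guest, S.D., Schulze, B. and Whiteley, W.J.,
2009. When is a symmetric pin-jointed framework isostatic? International
Journal of Solids and Structures 46, 762--773. \texttt{arXiv:0803.2325}.

Fowler, P.W. and Guest, S.D., 2000. A symmetry extension of Maxwell's rule
for rigidity of frames. International Journal of Solids and Structures 37,
1793--1804.

Kangwai, R.D. and Guest, S.D., 2000. Symmetry-adapted equilibrium matrices.
International Journal of Solids and Structures 37, 1525--1548.

La Porta, A. and Schulze, B., 2024. Rigidity of symmetric frameworks with
non-free group actions on the vertices. \texttt{arXiv:2407.13612}.

Laman, G., 1970. On graphs and rigidity of plane skeletal structures.
Journal of Engineering Mathematics 4, 331--340.

Lov\'asz, L. and Yemini, Y., 1982. On generic rigidity in the plane. SIAM
Journal on Algebraic and Discrete Methods 3, 91--98.

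Maxwell, J.C., 1864. On the calculation of the equilibrium and stiffness of
frames. Philosophical Magazine 27, 294--299.

Owen, J.C. and Power, S.C., 2010. Frameworks, symmetry and rigidity.
International Journal of Computational Geometry \& Applications 20,
723--750.

Pachyli, E., Prosanov, R. and Winter, M., 2026. Second-order rigidity of
coned polytope frameworks and the stress-flex conjecture from a
vector-valued Schl\"afli formula. \texttt{arXiv:2607.14878}.

Pollaczek-Geiringer, H., 1927. \"Uber die Gliederung ebener Fachwerke.
Zeitschrift f\"ur Angewandte Mathematik und Mechanik 7, 58--72.

Schulze, B., 2010a. Block-diagonalized rigidity matrices of symmetric
frameworks and applications. Contributions to Algebra and Geometry 51,
427--466.

Schulze, B., 2010b. Symmetric versions of Laman's theorem. Discrete \&
Computational Geometry 44, 946--972.

Schulze, B., 2010c. Symmetric Laman theorems for the groups $\C_2$ and
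$\C_s$. Electronic Journal of Combinatorics 17, R154.

Schulze, B. and Tanigawa, S., 2015. Infinitesimal rigidity of symmetric
bar-joint frameworks. SIAM Journal on Discrete Mathematics 29, 1259--1286.

Schulze, B. and Whiteley, W., 2011. The orbit rigidity matrix of a
symmetric framework. Discrete \& Computational Geometry 46, 561--598.

Tay, T.-S., 1993. A new proof of Laman's theorem. Graphs and Combinatorics
9, 365--370.

\endgroup
\end{document}
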